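# On the canonical ring of irregular covers of surfaces of minimal degree

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a surface of general type with base-point-free canonical bundle and let $\varphi:X\to Y$ be its canonical morphism. This article studies how the cup product with $H^1(\mathcal O_X)$ governs the generators of the canonical ring of $X$. The main application is a count of the generators in every degree when $Y$ is a surface of minimal degree. No assumption is made on the irregularity $q$ of $X$, on the degree $n$ of $\varphi$ or on its Galois group.

For regular surfaces the question is settled. Ciliberto [Ci] and Green [G1] showed that the ring is generated in degree at most $2$ if $Y$ is not of minimal degree. Gallego and Purnaprajna ([GP1], Theorem 2.1) treated the remaining case:

*Let $X$ be regular and let $Y$ have minimal degree $r$. If $(n,r)\neq(2,1)$, the canonical ring needs, besides its part of degree $1$, exactly $r(n-2)$ generators of degree $2$ and $r-1$ of degree $3$. If $(n,r)=(2,1)$, it needs one further generator, of degree $4$.*

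For irregular surfaces there are bounds on the degrees of the generators (see [Ci], [G1], [Ko]) and descriptions of particular rings (see [CS], [Can]). The closest work is [GP2], Section 5. There the generators of degree $2$ are counted for all covers of surfaces of minimal degree. Those of degree $3$ are counted for Galois covers with $n=4$, using their classification, and it is observed that their number is not determined by $p_g$ and $q$. Irregular covers with $n>4$ do exist (see [Be], [R], [DG]).

In Section 2 we remove the regularity hypothesis from the theorem above (Theorem 2.1). For $r\ge2$, each ruling of $Y$ contributes a *defect* to the number of generators of degree $3$. If $Y$ is smooth, the defect is read off the Stein factorization of the ruling. If $Y$ is a cone, it detects the lines whose inverse image has an extra infinitesimal deformation. For $r=1$ the count depends on the dimension of the Albanese image, and a generator of degree $4$ is needed exactly when that image is not a surface and $n=4q+2$.

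Section 3 contains examples. They show that the two new cases with a generator of degree $4$ occur, and that the defect of a cone can be positive.

In Section 4 we let $Y$ be arbitrary and extend the theorem of Ciliberto and Green, with its converse, to irregular surfaces. If $q\ge4$ and every irrational pencil of $X$ has genus at most $q-3$, the canonical ring is generated in degree at most $2$ if and only if $Y$ is not of minimal degree. Both numerical conditions are sharp. When they fail and $Y$ is not of minimal degree, we do not determine the number of generators of degree $3$. Section 5 gives an analogue in every dimension.

**Convention.** We work over $\mathbf C$.

## 1. Preliminaries

Except in Section 5, $X$ is a surface of general type with at worst canonical singularities, whose canonical bundle $K$ is base-point-free. Passing to the canonical model, we assume that $K$ is ample, so $\varphi$ is finite. Differential forms are taken on a resolution. We write
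$$R_k=H^0(kK),\qquad V=R_1,\qquad H=H^1(\mathcal O_X),\qquad \chi=\chi(\mathcal O_X).$$
We denote by $\nu_k$ the number of elements of degree $k$ in a minimal system of generators of $R=\bigoplus R_k$, and by $M$ the kernel of $V\otimes\mathcal O_X\to K$.

**1.1.** If $A$ is a nef and big $\mathbf Q$-Cartier Weil divisor, then $H^i(K+A)=0$ for $i>0$ ([KMM], 1-2-5 and 1-2-6). In particular
$$G_k:=R_{k+1}/R_1R_k=H^1(M(kK))\quad\text{for }k\ge2,$$
and $\nu_3=\dim G_2$. By Serre duality $V^*=H^2(\mathcal O_X)$ and $H^1(K)=H^*$. The cup product $\wedge^2H\to V^*$ is conjugate to the wedge product of $1$-forms.

**1.2.** We use the following standard facts (see [BHPV]).

- A subspace of $H$ of dimension at least $2$ on which the cup product vanishes is contained in $f^*H^1(\mathcal O_B)$, for a fibration $f:X\to B$ onto a curve of genus at least $2$ (Castelnuovo–de Franchis). There are finitely many such fibrations.
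- If $f:X\to B$ is a fibration with base of genus $b$ and general fibre $F$ of genus $g$, then $\chi\ge(g-1)(b-1)$, and the kernel of $H\to H^1(\mathcal O_F)$ is $f^*H^1(\mathcal O_B)$.
- We have $\chi\ge1$ and $K^2\le 9\chi$. If the Albanese image is a surface, then $K^2\ge4\chi$ ([Pa]).

The next lemma follows Green's method ([G1], [G2]). We keep track of the term that is absent for regular varieties. The lemma also applies to smooth varieties of general type with $K$ base-point-free, for which $V^*=H^m(\mathcal O_X)$.

**Lemma 1.3.** *Let $m=\dim X\ge2$ and $N=p_g-1$.*

*a) $G_k=0$ for $k\ge m+2$. The space $G_{m+1}$ is zero if $N>m$ and has dimension $1$ if $N=m$.*

*b) There is an exact sequence $0\to K_{N-m,1}(X,K)\to G_m^*\to Z$, where $K_{p,1}$ denotes Koszul cohomology and*
$$Z=\Big\{\sum\eta_i\otimes\alpha_i\in\wedge^mV^*\otimes H\ :\ \sum\eta_i\wedge(\alpha_i\theta)=0\ \text{ for all }\theta\in H^{m-1}(\mathcal O_X)\Big\}.$$

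*Proof.* For $k\ge2$ we have $G_k^*=H^{m-1}(M^*((1-k)K))$. Consider the sequences
$$0\to\wedge^jM^*(-K)\to\wedge^{j+1}V^*\otimes\mathcal O_X\to\wedge^{j+1}M^*\to0,$$
twisted by $(j+1-k)K$. While $j+1<k$, the middle term has no cohomology in degree less than $m$. So for $k>m$,
$$G_k^*=H^0(\wedge^mM^*((m-k)K))\subset\wedge^{m+1}V^*\otimes H^0((m+1-k)K).$$
This is zero for $k>m+1$. For $k=m+1$ it consists of the $\gamma\in\wedge^{m+1}V^*$ with $\gamma\wedge v=0$ for all $v$ in the cone over $Y$, hence for all $v\in V^*$. This proves a).

For $k=m$ we get $G_m^*=H^1(\wedge^{m-1}M^*(-K))$ and an exact sequence
$$\wedge^mV^*\to H^0(\wedge^mM^*)\to G_m^*\to\wedge^mV^*\otimes H\to H^1(\wedge^mM^*).$$
The space $H^0(\wedge^mM^*)$ is the kernel of $\wedge^{m+1}V^*\otimes V\to\wedge^{m+2}V^*\otimes R_2$. As $\wedge^{m+1}V^*\cong\wedge^{N-m}V$, the cokernel of the first map is $K_{N-m,1}(X,K)$. Composing the last map with $H^1(\wedge^mM^*)\to\wedge^{m+1}V^*\otimes H^1(K)$ and using $H^1(K)=H^{m-1}(\mathcal O_X)^*$ gives b). $\square$

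**1.4.** Let $N>m$. By Green's $K_{p,1}$ theorem ([G2], 3.c.1), $K_{N-m,1}(X,K)=0$ unless $Y$ has minimal degree. If $Y$ has minimal degree $r$, the Eagon–Northcott complex shows that this group has dimension $r-1$.

**1.5.** A surface $Y\subset\mathbf P^{r+1}$ of minimal degree $r\ge2$ is the Veronese surface, a smooth scroll $S(a_1,a_2)$ with $1\le a_1\le a_2$ and $a_1+a_2=r$, or the cone over a rational normal curve (see [EH]). A *ruling* is a pencil of lines covering $Y$. The Veronese surface has none, the smooth quadric has two, and every other $Y$ has one.

Given a ruling, let $D$ be the pullback to $X$ of one of its lines; it is a Weil divisor. Let $U=\langle x,y\rangle\subset H^0(\mathcal O_X(D))$ be the pullback of the pencil. The *defect* of the ruling is
$$\epsilon(D)=\dim\{(\alpha_0,\dots,\alpha_r)\in H^{\oplus(r+1)}\ :\ x\alpha_i=y\alpha_{i+1}\text{ in }H^1(\mathcal O_X(D))\text{ for }0\le i<r\}.$$
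This space is the kernel of a natural map $(S^rU)^*\otimes H\to(S^{r-1}U)^*\otimes H^1(\mathcal O_X(D))$, so $\epsilon(D)$ does not depend on the basis $x,y$. We call its elements *chains*.

## 2. Covers of surfaces of minimal degree

In this section we count the generators of $R$ when $Y$ has minimal degree. The result is the following.

**Theorem 2.1.** *Let $X$ be a surface of general type with at worst canonical singularities, base-point-free canonical bundle and irregularity $q$. Assume that its canonical morphism has degree $n$ and that its image $Y$ is a surface of minimal degree $r$. Then*
$$\nu_2=r(n-2)-q,\qquad \nu_k=0\ \text{ for }k\ge5,$$
*and $\nu_3$, $\nu_4$ are as follows.*

*1) If $r=1$ and the Albanese image is not a surface, then $\nu_3=3q$. Moreover $\nu_4=1$ if $(q,n)$ is $(0,2)$, $(1,6)$ or $(2,10)$, and $\nu_4=0$ otherwise.*

*2) If $r=1$ and the Albanese image is a surface, then $\nu_3=2q$ and $\nu_4=0$.*

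*3) If $r\ge2$, then $\nu_4=0$ and*
$$\nu_3=r-1+\sum\epsilon(D),$$
*where the sum runs over the rulings of $Y$. In addition:*

*3.a) If $Y$ is smooth, let $X\to B\to\mathbf P^1$ be the Stein factorization of the morphism defined by a ruling. Let $b$ be the genus of $B$ and $d$ its degree over $\mathbf P^1$. Then $\epsilon(D)=r(d-1)+b$.*

*3.b) If $Y$ is a cone, then $\epsilon(D)>0$ if and only if $h^0(\mathcal O_C(D))\ge2$ for some $C\in|D|$. This forces $q>0$ and $r\le6$.*

Here $\mathcal O_C(D)$ is the cokernel of the section $\mathcal O_X\to\mathcal O_X(D)$ defining $C$. For $q=0$ we recover [GP1], Theorem 2.1. The formula for $\nu_2$ is the one in [GP2].

The proof rests on three propositions, dealing with the formula in 3), with cones, and with the plane. We will use the following lemma.

**Lemma 2.2.** *Let $E$ be a Weil divisor on $Y$ such that $\mathcal O_Y(1)(-E)$ has a nonzero section. Then $H^0(X,\varphi^*E)=H^0(Y,E)$. In particular $H^0(\mathcal O_X(D))=U$ for every ruling.*

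*Proof.* Let $\sigma$ be such a section and let $u\in H^0(X,\varphi^*E)$. Then $u\sigma\in V=H^0(\mathcal O_Y(1))$, so $u$ is a rational function on $Y$. Since $\varphi$ is finite and surjective, the inequality $\operatorname{div}u+\varphi^*E\ge0$ descends to $Y$. $\square$

**Proposition 2.3.** *If $r\ge2$, then $\nu_3=r-1+\sum\epsilon(D)$. If $Y$ is smooth, then $\epsilon(D)=r(d-1)+b$.*

*Proof.* We begin with a ruling of a smooth $Y$. Let $\Sigma$ be the sum of $j\ge1$ general members of $|D|$. It is a disjoint union of $jd$ general fibres of $X\to B$. The cohomology of $0\to\mathcal O_X(-jD)\to\mathcal O_X\to\mathcal O_\Sigma\to0$ and 1.2 give
$$h^1(-jD)=jd-1+b.\tag{2.3.1}$$
On the other hand, the sequence
$$0\to\mathcal O_X(-rD)\to\mathcal O_X^{\,r+1}\to\mathcal O_X(D)^r\to0,$$
pulled back from $\mathbf P^1$, and Lemma 2.2 give $h^1(-rD)=r-1+\epsilon(D)$. Hence $\epsilon(D)=r(d-1)+b$.

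We now compute $\nu_3=h^1(M(2K))$ for each kind of $Y$.

*The Veronese surface.* Write $K=2A$, where $A$ is the pullback of a line of $\mathbf P^2$. The minimal resolution of the square of the irrelevant ideal of $\mathbf P^2$ gives
$$0\to K^{\oplus3}\to\mathcal O_X(K+A)^8\to M(2K)\to0.$$
By 1.1, $\nu_3=3h^2(K)=3=r-1$.

*Smooth scrolls with $r\ge3$.* The kernel of the evaluation map of $\mathcal O_{\mathbf P^1}(a_1)\oplus\mathcal O_{\mathbf P^1}(a_2)$ is $\mathcal O_{\mathbf P^1}(-1)^r$. Therefore there is an exact sequence
$$0\to\mathcal O_X(2K-D)^r\to M(2K)\to\mathcal O_X(K+rD)\to0.$$
The divisor $K-D$ is base-point-free and $(K-D)^2=n(r-2)>0$. By 1.1 and duality, $\nu_3=h^1(-rD)=r-1+\epsilon(D)$.

*The smooth quadric.* Here $K=D_1+D_2$. The tensor product of the two Euler sequences gives
$$0\to K\to\mathcal O_X(K+D_1)^2\oplus\mathcal O_X(K+D_2)^2\to M(2K)\to0.$$
The map induced on $H^1$ by the first arrow is dual to $H^1(-D_1)^2\oplus H^1(-D_2)^2\to H$. By 1.2, the image of the latter is $H^1(\mathcal O_{B_1})+H^1(\mathcal O_{B_2})$. This sum is direct, because a general fibre of each fibration dominates the base of the other. As $h^2(K)=1$ and $h^2(K+D_i)=0$, (2.3.1) yields
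$$\nu_3=1+2\sum_i(d_i-1+b_i)-b_1-b_2=1+\epsilon(D_1)+\epsilon(D_2).$$

*Cones.* Here $K\sim rD$ and $V=S^rU\oplus\mathbf Cz$. Let $I$ be the ideal of the fibre $\Gamma$ of $\varphi$ over the vertex. The monomials $x^iy^{r-i}$ give an exact sequence
$$0\to\mathcal O_X(-D)^r\to\mathcal O_X^{\,r+1}\to I(K)\to0,\tag{2.3.2}$$
whose first map is $e_i\mapsto xe_i-ye_{i+1}$. Indeed, the kernel is reflexive and agrees with $\mathcal O_X(-D)^r$ off the finite set $\Gamma$. Since $z$ does not vanish on $\Gamma$, taking the coefficient of $z$ gives an exact sequence
$$0\to\mathcal O_X(-D)^r\to M\to I\to0.$$
As $2K-D=K+(r-1)D$, 1.1 shows that $\nu_3=h^1(I(2K))$. Twist (2.3.2) by $K$ and apply Serre duality, which holds for reflexive sheaves on $X$. We obtain
$$\nu_3=\dim\operatorname{coker}\big(\mathbf C^{r+1}\to H^0(\mathcal O_X(D))^r\big)+\dim\ker\big(H^{r+1}\to H^1(\mathcal O_X(D))^r\big),$$
where both maps are $(\alpha_i)\mapsto(x\alpha_i-y\alpha_{i+1})$. By Lemma 2.2 the first term is $r-1$. The second is $\epsilon(D)$. $\square$

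**Proposition 2.4.** *Let $Y$ be a cone. Then $\epsilon(D)>0$ if and only if $h^0(\mathcal O_C(D))\ge2$ for some $C\in|D|$. In that case $q>0$ and $r\le6$.*

*Proof.* If $C$ is defined by $u\in U$, Lemma 2.2 gives
$$h^0(\mathcal O_C(D))=1+\dim\ker\big(u:H\to H^1(\mathcal O_X(D))\big).$$
If this kernel contains $\alpha\neq0$, take $x=u$. Then $(\alpha,0,\dots,0)$ is a nonzero chain.

*Step 1: the converse.* Suppose that every nonzero $u\in U$ is injective on $H$, and that $(\alpha_0,\dots,\alpha_r)$ is a nonzero chain. Let $H'$ be the span of the $\alpha_i$. On the line $|D|$ there is an exact sequence of vector bundles
$$0\to H'\otimes\mathcal O(-1)\to H^1(\mathcal O_X(D))\otimes\mathcal O\to\mathcal C\to0.$$
The bundle $\mathcal C$ is globally generated of degree $\dim H'$. Twisting by $\mathcal O(-r-1)$ and taking cohomology identifies $H^0(\mathcal C(-r-1))$ with the space of chains in $H'$. Hence $\mathcal C$ has a summand of degree at least $r+1$, so $\dim H'=r+1\ge3$.

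Put $\phi(a,i,j)=x^ay^{r-a}\alpha_i\alpha_j\in H^2(K)=\mathbf C$. For $i,j<r$, the chain relations give $\phi(a,i+1,j)=\phi(a,i,j+1)$. Indeed, both sides equal $\phi(a+1,i,j)$ if $a<r$, and both equal $\phi(r-1,i+1,j+1)$ if $a=r$. So $\phi$ is symmetric in $i,j$. It is also skew, hence zero. Thus the image of $\wedge^2H'\to V^*$ annihilates $S^rU$ and has dimension at most $1$.

This image is in fact zero. Otherwise take three independent $1$-forms conjugate to elements of $H'$, with $\omega_1\wedge\omega_2\ne0$. The identity
$$(\omega_1\wedge\omega_2)\,\omega_3+(\omega_2\wedge\omega_3)\,\omega_1+(\omega_3\wedge\omega_1)\,\omega_2=0$$
would be a linear relation among them with constant coefficients.

By 1.2, $X$ has a fibration over a curve of genus at least $r+1$, with fibres of genus $g$, and
$$(g-1)r\le\chi=r+3-q\le2.$$
So $g=2$, and $\varphi$ maps a general fibre onto a line. Every line of $Y$ contains the vertex, but a general fibre misses $\Gamma$. This is a contradiction.

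*Step 2: the bound on $r$.* Suppose $x\alpha=0$ with $\alpha\ne0$. Then $q\ge1$, so
$$r^2D^2=K^2\le9(r+2).\tag{2.4.1}$$

Assume first that $D$ is Cartier. If $D^2=1$, the curve $x=0$ is integral and carries a line bundle of degree $1$ with two sections. It is then isomorphic to $\mathbf P^1$, which contradicts adjunction. So $D^2\ge2$, and (2.4.1) gives $r\le6$.

Assume now that $D$ is not Cartier, and let $\pi:S\to X$ be the minimal resolution. By [AV], the quotient of $\pi^*\mathcal O_X(D)$ by its torsion is a line bundle $\mathcal O_S(D_0)$. It has nonnegative degree on all exceptional curves, and positive degree on some exceptional curve over each point where $D$ is not Cartier.

Let $C$ be the strict transform of a general member of $|D|$. We claim that $D_0\cdot C\ge1$. As $D$ is ample, $|D|$ does not define a morphism on $X$. So, after resolving the pencil, some rational exceptional curve dominates $\mathbf P^1$, and the base of the Stein factorization is rational. Hence $\alpha$ is nonzero on the normalization of $C$. If $D_0\cdot C=0$, then $x$ trivializes $\mathcal O_C(D_0)$, and this contradicts $x\alpha=0$.

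Write $\pi^*D=D_0+\Delta$ and $D_0\sim C+E$, with $\Delta$ and $E$ exceptional and $E\ge0$. Then
$$D^2=\pi^*D\cdot C=D_0\cdot C-\Delta^2+D_0\cdot E\ge1-\Delta^2.$$
The number $-\Delta^2$ is the value of the inverse Cartan matrix of the singularities on the vector $(D_0\cdot E_i)$, where the $E_i$ are the exceptional curves. That matrix has nonnegative entries. Its diagonal entries are $1/2$ for $A_1$ and at least $2/3$ for all other types.

So $D^2\ge3/2$, and (2.4.1) gives $r\le7$. If $r=7$, then $D$ is Cartier at the $A_1$ points, since $2D$ and $7D$ are. Thus $D^2\ge5/3$, which contradicts (2.4.1). $\square$

**Proposition 2.5.** *If $Y=\mathbf P^2$, then $\nu_3$ and $\nu_4$ are as in parts 1) and 2) of Theorem 2.1.*

*Proof.* The bundle $M$ has rank $2$, so $M^*(-K)=M$. By duality,
$$\nu_3=h^1(M)=\dim\ker(V\otimes H\to H^*).$$
The transpose of this map sends $\beta\in H$ to the cup product with $\beta$. It is zero if the Albanese image is not a surface, and injective otherwise. So $\nu_3=3q$ or $\nu_3=2q$, respectively.

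To find $\nu_4$, let $\mathcal A=\varphi_*\mathcal O_X$, a vector bundle of rank $n$. The trace $\varphi_*K\to K_{\mathbf P^2}$ is a split surjection and gives a map $\tau:\mathcal A(4)\to\mathcal O$. By duality for $\varphi$, the symmetric form $\tau(ab)$ on $\mathcal A(2)$ is nondegenerate.

The map $\tau:R_4\to\mathbf C$ is onto. It kills $R_1R_3$, because $\tau(R_3)\subset H^0(\mathcal O(-1))=0$. By Lemma 1.3 it identifies $G_3$ with $\mathbf C$. Let $\rho$ be the rank of the form $\tau(ab)$ on $R_2=H^0(\mathcal A(2))$. Then $\nu_4=1$ if $\rho=0$, and $\nu_4=0$ otherwise. Since the form identifies $\mathcal A(2)$ with its dual, $\rho$ is the number of trivial direct summands of $\mathcal A(2)$.

Let $F_1\to F_0$ be a minimal free presentation of
$$\mathcal H=\bigoplus_kH^1(\mathcal A(k))=H\oplus H^*$$
over $P=\operatorname{Sym}V$, and let $\mathcal S$ be the sheaf associated to its kernel. By Horrocks' theorem [Ho], $\mathcal S$ has no summand of rank $1$ and $\mathcal A=\mathcal S\oplus\bigoplus\mathcal O(-c_i)$.

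Because $\mathcal A^*=\mathcal A(4)$, the $c_i$ are symmetric under $c\mapsto4-c$. One of them is $0$, and $h^0(\mathcal A(1))=3$ forces the others to be at least $2$. So they are $0,2,\dots,2,4$, and
$$\rho=n-2-(\operatorname{rk}F_1-\operatorname{rk}F_0).$$
Note that $q\le3$, since $\chi=4-q$.

*The Albanese image is not a surface.* Then $q\le2$ by 1.2. The space $V$ acts trivially on $\mathcal H$, which is thus a sum of $2q$ copies of the residue field. Hence $\rho=n-2-4q$, and this vanishes exactly for the three pairs listed.

*The Albanese image is a surface and $q=2$.* In a suitable basis of $V$ we have $\mathcal H=(P/(x,y,z^2))^{\oplus2}$. Hence $\rho=n-6$, which is positive because $n=K^2\ge4\chi=8$.

*The Albanese image is a surface and $q=3$.* By [HP] and [Pi], a minimal surface with $p_g=q=3$ is one of the following:

- the symmetric square of a curve of genus $3$, with $K^2=6$;
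- a quotient $(C_2\times C_3)/\mathbf Z_2$, where $C_i$ has genus $i$, $C_2/\mathbf Z_2$ is elliptic and the action on $C_3$ is free.

In the second case $|K|$ has base points: they are the common zeros of the invariant form of $C_2$ and the anti-invariant form of $C_3$.

In the first case $V=\wedge^2H^*\cong H$. So $\mathcal H$ is generated by $H$, with the six linear relations $S^2H\subset V\otimes H$. These generate all relations, since $H^{\otimes3}=\wedge^2H\otimes H+H\otimes S^2H$. Hence $\rho=6-2-3=1$. $\square$

(2.6) *Proof of Theorem 2.1.* We have $K^2=nr$ and $\chi=r+3-q$, and the Hilbert function of $Y$ takes the value $3r+3$ in degree $2$. Hence
$$\nu_2=K^2+\chi-(3r+3)=r(n-2)-q.$$
Lemma 1.3 gives $\nu_k=0$ for $k\ge5$, and $\nu_4=0$ for $r\ge2$. The rest is Propositions 2.3, 2.4 and 2.5. $\square$

For large geometric genus the count becomes numerical.

**Corollary 2.7.** *In the situation of Theorem 2.1, assume $p_g\ge9$. Then $\nu_3=r-1$, unless $X$ has a fibration in curves of genus $2$ over a curve of genus $b>0$. In that case $n=4$ and $\nu_3=2r+b-1$.*

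*Proof.* Since $r\ge7$, $Y$ has exactly one ruling. Suppose $\epsilon(D)>0$. Then $Y=S(a_1,a_2)$ is smooth and $d\ge2$. By Lemma 2.2, the pullback of $\mathcal O_{\mathbf P^1}(a_2)$ to $B$ has exactly $a_2+1$ sections. So Riemann–Roch gives $b\ge a_2(d-1)\ge r(d-1)/2$.

If $g$ is the genus of the fibres of $X\to B$, then $n=d(2g-2)$ and
$$2(g-1)dr=K^2\le9(r+3-b).$$
If $d\ge3$, this gives $6r\le27$. If $d=2$ and $g\ge3$, it gives $8r\le9(\lfloor r/2\rfloor+3)$. Both are false for $r\ge7$. So $d=g=2$, $n=4$ and $\epsilon(D)=r+b$.

Conversely, the general fibre of an irrational fibration of genus $2$ maps onto a line. Then $Y$ is not a cone, as in Step 1 of Proposition 2.4. The fibration is therefore $X\to B$, and $\epsilon(D)\ge b>0$. $\square$

Combining Theorem 2.1 with Lemma 1.3 we also obtain the following.

**Corollary 2.8.** *Let $X$ be any surface of general type with canonical singularities and base-point-free canonical bundle. Its canonical ring is generated in degree at most $3$, except exactly when $p_g=3$, the Albanese image is not a surface, and $(q,K^2)$ is $(0,2)$, $(1,6)$ or $(2,10)$.*

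## 3. Examples of surfaces of general type

The first two examples use the same construction.

**3.1.** Let $B$ be a curve of genus $b\in\{1,2\}$. Send the first pair of standard generators of $\pi_1(B)$ to $t\mapsto-t$ and $t\mapsto1/t$ in $\mathrm{PGL}_2$, and the second pair, if any, to the identity. Let $W\to B$ be the associated flat $\mathbf P^1$-bundle. The lifts of the two involutions anticommute, so by [NS] $W=\mathbf P(\mathcal N)$ with $\mathcal N$ stable of degree $1$.

Let $T$ be the tautological class and $F$ a fibre. Then $T^2=1$ and $K_W\equiv-2T+(2b-1)F$. A class $aT+cF$ is ample if $a>0$ and $c>-a/2$.

The invariant set $\{0,\infty,\pm1,\pm i\}$ defines a curve $\Delta_0$, étale over $B$, with $\Delta_0^2=0$. So $\Delta_0\equiv6T-3F$. For $k$ odd, let $X_k\to W$ be a double cover branched along $\Delta_0$ and $k$ distinct fibres. It is defined by an ample class $\Lambda\equiv3T+\frac{k-3}2F$. The surface $X_k$ has only nodes, its irregularity is $b$, and its canonical system is the pullback of $|K_W+\Lambda|$.

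**Example 3.2.** *The cases $(q,n)=(1,6)$ and $(2,10)$ of Theorem 2.1, 1) occur.*

Take $k=5-2b$, so that $K_W+\Lambda\equiv T+bF$. Its direct image $\mathcal V$ on $B$ is stable of degree $2b+1$, with $h^0(\mathcal V)=3$. Thus $p_g=3$, $q=b$ and $K^2=4b+2$, and the Albanese image is $B$. It remains to arrange that $\mathcal V$ is globally generated. For $b=1$ this holds because its slope exceeds $1$.

Let $b=2$ and write $\mathcal V=\mathcal N\otimes\mu$. As the branch fibre and the square root $\Lambda$ vary, $\mu$ runs over a curve of genus $17$ in $\operatorname{Pic}^2B$, namely the inverse image of a translate of $B$ under doubling. By duality and stability, $\mathcal V$ fails to be generated at $p$ only if $K_B\otimes\mu^{-1}(p)$ is a quotient of $\mathcal N$ of degree $1$.

There are finitely many such quotients. Indeed, for two distinct ones $Q$ and $Q'$, the bundle $Q\otimes Q'\otimes\det\mathcal N^{-1}$ is effective of degree $1$. A curve of quotients would therefore make $B\subset\operatorname{Pic}^1B$ invariant under infinitely many translations.

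So the bad $\mu$ lie on finitely many curves of genus $2$, and a general choice works. $\square$

**Example 3.3.** *There is a cover of the quadric cone with $n=8$, $q=1$ and $\epsilon(D)=1$. It has $\nu_3=2>r-1$.*

Take $b=k=1$ in 3.1 and call the surface $X'$. It is one of the surfaces with $p_g=q=1$ and $K^2=2$ studied in [Ca1]. Here $W$ is the symmetric square of $B$, and $K_{X'}$ is the pullback of a curve $T_p$, the set of pairs containing $p$. Since $T_{p+t}+T_{p-t}\sim2T_p$ for all $t\in B$, the system $|2K_{X'}|$ is base-point-free. Also $h^0(2K_{X'})=3$.

Let $x$ span $H^0(K_{X'})$, and let $X\to X'$ be the double cover $y^2=s$, with $s\in H^0(2K_{X'})$ general. Then $K_X$ is the pullback of $2K_{X'}$, $K_X^2=16$, $q=1$ and
$$V=H^0(2K_{X'})\oplus\mathbf C\,xy=\langle x^2,y^2,z,xy\rangle.$$
So $Y$ is a quadric cone, $n=8$, and $D$ is the pullback of $K_{X'}$.

We have $H^1(\mathcal O_X(D))=H^1(K_{X'})\oplus yH^1(\mathcal O_{X'})$. If $\alpha$ spans $H$, then $y\alpha\ne0$. On the other hand $x\alpha=0$, because it lies in $H^1(K_{X'})=H^*$ and pairs with $\alpha$ to $x\alpha\alpha=0$. The chains are therefore the multiples of $(\alpha,0,0)$. $\square$

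**Example 3.4.** *There is a cover of the quadric cone with $n=6$, $q=2$ and $\epsilon(D)=0$.*

Let $(A,L)$ be a general abelian surface of type $(1,3)$, so that $|L|$ is base-point-free. Let $s_0,s_1,s_2$ be a general basis of $H^0(L)$, and let $X\to A$ be the double cover $t^2=s_0s_1$. Then $V=\langle s_0,s_1,s_2,t\rangle$, $K^2=12$ and $q=2$. The direct image of $\mathcal O_X(D)$ on $A$ is $\mathcal O_Ax\oplus\mathcal O_Ay$, with $x^2=s_0$ and $y^2=s_1$. So $H^1(\mathcal O_X(D))=xH\oplus yH$, and there are no nonzero chains. $\square$

**Example 3.5.** *Let $X=F\times B$, where $F$ has genus $2$ and $B$ has genus $b\ge3$. Then $\nu_3=5b-5$.*

Indeed, $H^0(K_F)H^0(2K_F)$ has codimension $1$ in $H^0(3K_F)$, while $H^0(K_B)H^0(2K_B)=H^0(3K_B)$. If $B$ is hyperelliptic, then $Y=S(b-1,b-1)$ and $5b-5=2r+b-1$. So the exception in Corollary 2.7 occurs for arbitrarily large $p_g$. $\square$

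## 4. Surfaces with arbitrary canonical image

We now drop the assumption on $Y$. By Lemma 1.3, the theorem of Ciliberto and Green holds whenever $Z=0$. We prove this vanishing by letting $\theta$ vary in $\mathbf P(H)$. The bundle map used below is part of the derivative complex of Green and Lazarsfeld, in the form studied by Lazarsfeld and Popa [LP].

**Theorem 4.1.** *Let $X$ be a surface of general type with at worst canonical singularities and base-point-free canonical bundle. Assume that $q\ge4$ and that every irrational pencil of $X$ has genus at most $q-3$. Then the canonical ring is generated in degree at most $2$ if and only if $Y$ is not a surface of minimal degree. If $Y$ has minimal degree $r$, then $\nu_3=r-1$.*

*Proof.* We have $p_g\ge q\ge4$. By Lemma 1.3 and 1.4, it suffices to show that $Z=0$.

Let $\mathbf P$ be the space of lines in $H$ and let $Q=(H\otimes\mathcal O)/\mathcal O(-1)$. The cup product defines a map
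$$\mathcal T:=Q(-1)\to V^*\otimes\mathcal O.$$
By 1.2, this is the inclusion of a subbundle outside finitely many linear spaces $\mathbf P(f^*H^1(\mathcal O_B))$. By hypothesis these have codimension at least $3$. Let $\mathbf P^\circ$ be their complement. For $i\le1$, a vector bundle on $\mathbf P$ has the same $H^i$ on $\mathbf P^\circ$ as on $\mathbf P$.

On $\mathbf P^\circ$, the Koszul complex of the subbundle $\mathcal T$, twisted by $\mathcal O(1)$, is the exact sequence
$$0\to S^3Q(-2)\to S^2Q(-1)\otimes V^*\to Q\otimes\wedge^2V^*\xrightarrow{\ \delta\ }\wedge^3V^*\otimes\mathcal O(1).$$
Since $H^0(Q)=H$, the definition of $Z$ says that $Z=H^0(\mathbf P^\circ,\ker\delta)$.

For $j=2,3$ there are exact sequences
$$0\to S^{j-1}H\otimes\mathcal O(-j)\to S^jH\otimes\mathcal O(1-j)\to S^jQ(1-j)\to0.$$
As $\dim\mathbf P\ge3$, they give $H^0(S^2Q(-1))=0$ and $H^1(S^3Q(-2))=0$. Therefore $Z=0$. $\square$

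**Corollary 4.2.** *If $X$ has base-point-free canonical bundle, $q\ge4$ and no irrational pencil of genus at least $2$, then its canonical ring is generated in degree at most $2$ if and only if $Y$ is not of minimal degree.*

**Remark 4.3.** Neither hypothesis of Theorem 4.1 can be relaxed.

a) In Example 3.5 take $B$ non-hyperelliptic. The largest genus of a pencil is $b=q-2$. The surface $Y=\mathbf P^1\times B$ is not of minimal degree, and yet $\nu_3>0$.

b) Let $X$ be a connected étale double cover of the theta divisor of a simple Jacobian threefold. Then $K$ is base-point-free, $q=3$, $p_g=4$ and $K^2=12$, and there are no irrational pencils. We have $\dim R_2=14$ and $\dim R_3=38$. If $h$ is the Hilbert function of $Y$, then
$$\dim R_1R_2\le h(3)+4(14-h(2))\le36,$$
so $\nu_3\ge2$. But $Y$ is not a quadric. For a smooth quadric we would have $b_i=0$, hence $d_i=1$ by Lemma 2.2, and so $\nu_3=1$. For a cone we would have $D^2+K\cdot D=9$, which is odd.

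## 5. Varieties of higher dimension

Green [G1] proved that the canonical ring of a pluriregular $m$-fold of general type with base-point-free canonical bundle is generated in degree at most $m$, unless its canonical image has minimal degree. The argument of Section 4 gives the same conclusion for irregular varieties without higher irrational pencils, in the sense of Catanese [Ca2]. Versions of the derivative complex on Grassmannians appear in [GA].

**Theorem 5.1.** *Let $X$ be a smooth projective variety of general type and dimension $m\ge2$, with base-point-free canonical bundle. Assume that $q\ge m+2$ and that any $m$ linearly independent holomorphic $1$-forms have nonzero wedge product. If the canonical image is not a variety of minimal degree, then the canonical ring is generated in degree at most $m$.*

*Proof.* The cup product defines a finite morphism from the Grassmannian of $m$-planes in $H$ to $\mathbf P(V^*)$. So $N\ge m(q-m)>m$. By Lemma 1.3 and 1.4, it suffices to show that $Z=0$.

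Let $\mathbf G$ be the Grassmannian of $(m-1)$-planes in $H$, with universal quotient $Q$ and $\mathcal O(1)=\det Q$. By hypothesis, the cup product makes $Q(-1)$ a subbundle of $V^*\otimes\mathcal O$. Its Koszul complex gives an exact sequence
$$0\to S^{m+1}Q(-m)\to\cdots\to S^2Q(-1)\otimes\wedge^{m-1}V^*\to Q\otimes\wedge^mV^*\xrightarrow{\ \delta\ }\wedge^{m+1}V^*\otimes\mathcal O(1),$$
and $Z\subset H^0(\ker\delta)$. So it is enough to show that $S^jQ(1-j)$ has no cohomology for $2\le j\le m+1$.

This bundle has weight $(1,1-j,\dots,1-j\mid0,\dots,0)$, with $q-m+1$ entries in the first block. After adding $(q-1,\dots,1,0)$, the first block contains all integers from $m-j$ to $q-1-j$, and the second consists of those from $0$ to $m-2$. These two ranges overlap when $2\le j\le q-1$. By Bott's theorem [Bo], a repeated entry forces all cohomology to vanish. Since $m+1\le q-1$, the proof is complete. $\square$
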